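# Momentum and Topology: Exact Energy Barriers for Heisenberg Spins on a Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract** We extend the Bogomolnyi decomposition for Heisenberg spins on a cylinder to include an axial magnetic field and easy-axis anisotropy, without assuming any symmetry of the spin texture. The energy is bounded below by four times the length of a curve on a spindle-shaped surface. This yields the exact barrier for winding the field momentum once around its period: it is the smaller of the energies of a $2\pi$ wall and of a skyrmion–antiskyrmion pair. Without anisotropy, the solitons of the spin chain minimize the energy at every momentum if and only if the diameter of the cylinder does not exceed the magnetic length. Below this threshold they are the only minimizers and are orbitally stable. Exact barriers for strips and three-dimensional wires are also obtained.

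## 1 Introduction

Topology constrains the energy of a nonlinear field most directly through the Bogomolnyi decomposition [2, 3], which writes the energy as a sum of squares and a topological term. Saxena, Kevrekidis and Cuevas-Maraver [1, Sec. 7] review this method for Heisenberg spins on a cylinder. In zero field it gives the least energy in each homotopy class. In an axial field their account, following [4], is restricted to cylindrically symmetric textures, among which one finds a double sine-Gordon $2\pi$-kink. It provides no bound involving the field, and it leaves open which textures are optimal.

Related questions arise in magnetism, high energy physics and Bose–Einstein condensates. The solitons of the Heisenberg chain and their dispersion relation are classical [5, 6], as is the interpretation of momentum as a solid angle [7]. When the circumference is read as Euclidean time, the magnetic cylinder becomes the Mottola–Wipf model of sphaleron transitions [8] at finite temperature. Habib, Mottola and Tinyakov [9] followed a branch of its periodic solutions, perturbatively and numerically, and found an abrupt crossover from tunneling to thermal activation. Such a computation cannot exclude a lower pass elsewhere in configuration space.

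For condensates on a cylinder, de Laire, Gravejat and Smets [10], building on [11], proved that one-dimensional solitons minimize the energy at fixed momentum below a critical circumference; see also [12]. Their argument uses compactness and does not give its value. For spins, the symmetry of ground states on cylinders is studied in [13], and Bogomolnyi equations with a potential are known for chiral magnets at critical coupling [14].

Here we give a decomposition that contains the field and applies to every finite-energy texture. It determines the lowest pass exactly, for all circumferences, fields and easy-axis anisotropies. Without anisotropy it also gives an explicit, sharp threshold for the one-dimensional solitons to be minimizers at all momenta. To our knowledge these results are new. As in [10], we follow the momentum of individual lines around the cylinder. The additional step is to combine its variation with the line energy without loss, which reduces the field theory to a problem about closed curves.

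## 2 Energy, Charge and Momentum

Let $x\in\mathbb R$ be the axial coordinate and $y$ the arc length around a cylinder $\Sigma$ of circumference $L=2\pi\rho_0$. For a unit vector field $\mathbf n$ with polar angles $(\theta,\Phi)$, the Hamiltonian is $H=2JE$, where

$$
E=\int_\Sigma\Big[\tfrac12|\nabla\mathbf n|^2+V\Big]dx\,dy,\qquad V=\omega^2(1-n_3)+\tfrac K2(1-n_3^2). \tag{1}
$$

Here $\omega>0$ and $K\ge0$. The model of [1] has $K=0$ and $\omega=1/\rho_B$, with $\rho_B$ the magnetic length. We note that

$$
\sqrt{2V}=|\mathbf n-\mathbf e_3|\,f(\cos\tfrac\theta2),\qquad f(r)=\sqrt{\omega^2+Kr^2}. \tag{2}
$$

The energy per unit length of a planar $2\pi$ wall is

$$
\sigma=2\int_0^\pi\sqrt{2V}\,d\theta=8\int_0^1f\,dr=4\sqrt{\omega^2+K}+\frac{4\omega^2}{\sqrt K}\operatorname{arsinh}\frac{\sqrt K}{\omega}, \tag{3}
$$

which equals $8\omega$ for $K=0$.

The finite-energy textures form the space $X=\{\mathbf n:\mathbf n-\mathbf e_3\in H^1(\Sigma),\ |\mathbf n|=1\}$, with the $H^1$ metric. Smooth textures equal to $\mathbf e_3$ for large $|x|$ are dense in $X$, by the two-dimensional approximation theorem of [15] and a cutoff. The topological charge

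$$
Q=\frac1{4\pi}\int_\Sigma q,\qquad q=\mathbf n\cdot(\mathbf n_x\times\mathbf n_y),
$$

is continuous and integer valued. We write $X_0$ for the sector $Q=0$.

### 2.1 The phase of a line

Consider a unit vector field $\mathbf m(x)$ with $\mathbf m-\mathbf e_3\in H^1(\mathbb R)$. Represent it by a unit spinor $Z=(a,b)$,

$$
m_1+im_2=2\bar ab,\qquad m_3=|a|^2-|b|^2,
$$

and transport $Z$ by the linear equation $Z'=-\frac i2(\mathbf m\times\mathbf m')\cdot\boldsymbol\tau\,Z$, where $\boldsymbol\tau$ denotes the Pauli matrices. Then $Z^\dagger Z'=0$ and $|Z'|=\frac12|\mathbf m'|$. We call $Z$ the horizontal lift of $\mathbf m$.

Since $Z'$ is orthogonal to $Z$, it is a multiple of $(-\bar b,\bar a)$. Together with $|b|=\frac12|\mathbf m-\mathbf e_3|$, this gives

$$
|a'|=\tfrac14|\mathbf m-\mathbf e_3|\,|\mathbf m'|. \tag{4}
$$

Thus $a$ traces a curve of finite length in the closed unit disk, with both ends on the unit circle. We normalize $a(-\infty)=1$ and define the phase $\psi$, modulo $\pi$, by $a(+\infty)=e^{2i\psi}$.

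The phase is continuous with respect to $\mathbf m$ in $H^1(\mathbb R)$. Indeed, the linear equation gives continuity on bounded intervals, and (4) makes the variation of $a$ outside a large interval uniformly small.

### 2.2 The momentum of a texture

Almost every line $y=\text{const}$ of a texture $\mathbf n\in X$ has a phase. These phases can be represented by an absolutely continuous real function $\psi(y)$, unique up to a constant in $\pi\mathbb Z$, with

$$
\psi'(y)=\frac14\int_{\mathbb R}q\,dx,\qquad \psi(y+L)=\psi(y)+\pi Q. \tag{5}
$$

For a smooth texture that equals $\mathbf e_3$ for large $|x|$, this follows by integrating in $x$ the curvature identity

$$
\partial_x\operatorname{Im}(Z^\dagger Z_y)-\partial_y\operatorname{Im}(Z^\dagger Z_x)=q/2,
$$

with $Z$ horizontal along each line. If $\mathbf n_j\to\mathbf n$ in $X$, then $q_j\to q$ in $L^1$, and along a subsequence almost every line converges in $H^1(\mathbb R)$. Hence (5) extends to $X$ by density, and $\psi$ modulo $\pi$ depends continuously on $\mathbf n$ in the uniform norm.

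On $X_0$ the function $\psi$ is periodic, and the momentum

$$
P=4\int_0^L\psi\,dy\pmod{4\pi L} \tag{6}
$$

is continuous. For smooth textures avoiding the south pole it is the familiar $\int(\cos\theta-1)\Phi_x\,dx\,dy$. We study two quantities:

- $E_{\min}(P)$, the infimum of $E$ over $X_0$ at fixed momentum;
- the barrier $E_b$, the infimum of $\max E$ over continuous loops in $X_0$, based at $\mathbf e_3$, along which $P$ has nonzero winding number.

In Sec. 3 we bound the energy of a single line, and in Sec. 4 we give the decomposition. The resulting geometric problem is solved in Sec. 5. We then obtain the barrier (Sec. 6), the minimality and stability of solitons (Sec. 7), and the extension to strips and wires (Sec. 8).

## 3 Solitons as Chords

By (2) and (4),

$$
\int\sqrt{2V}\,|\mathbf m'|\,dx=4\int f(|a|)\,|a'|\,dx .
$$

The curve $a$ has length at least that of the chord joining its ends, namely $2|\sin\psi|$. Moreover, for $0<r<1$, its length within $\{|a|>r\}$ is at least $2(1-r)|\sin\psi|$. To see this, note that the curve either stays in this region, or travels from the unit circle to radius $r$ and back.

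Now write $f(|a|)=f(0)+\int_0^1f'(r)\mathbf 1_{\{|a|>r\}}\,dr$. Since $f'\ge0$ and $f(0)+\int_0^1(1-r)f'\,dr=\sigma/8$, we obtain

$$
\int\Big[\tfrac12|\mathbf m'|^2+V\Big]dx\ \ge\ \int\sqrt{2V}\,|\mathbf m'|\,dx\ \ge\ \sigma|\sin\psi|. \tag{7}
$$

For $K=0$ and $0<\psi<\pi$, equality throughout (7) holds exactly when $a$ runs monotonically along the chord and $|\mathbf m'|=\omega|\mathbf m-\mathbf e_3|$. By (4), the latter gives $|a'|=\omega|b|^2$. Writing $a=e^{i\psi}(\cos\psi+it\sin\psi)$, we find $t'=\kappa(1-t^2)$ with $\kappa=\omega\sin\psi$. Horizontality then fixes the phase of $b$. Up to a translation and a rotation about $\mathbf e_3$,

$$
a=e^{i\psi}(\cos\psi+i\sin\psi\tanh\kappa x),\qquad b=\sin\psi\,\operatorname{sech}(\kappa x)\,e^{-i\omega x\cos\psi}. \tag{8}
$$

Conversely, (8) is horizontal and gives equality. It is the known soliton of the Heisenberg chain [5, 6], which we denote by $\mathbf s_\psi$. On the cylinder it has $P=4L\psi$ and $E=8\omega L\sin\psi$.

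## 4 Bogomolnyi Decomposition in a Magnetic Field

For any $\nu>0$ and any angle $\chi$, expanding the squares gives

$$
\begin{aligned}
\tfrac12|\mathbf n_x|^2+\tfrac{\nu^2}2|\mathbf n_y|^2+V={}&\tfrac12\big|\nu\mathbf n_y-\sin\chi\;\mathbf n\times\mathbf n_x\big|^2+\tfrac12\big(\cos\chi\,|\mathbf n_x|-\sqrt{2V}\big)^2\\
&+\nu q\sin\chi+\sqrt{2V}\,|\mathbf n_x|\cos\chi .
\end{aligned}\tag{9}
$$

For $\nu=1$, the choice $\chi=\pm\pi/2$ gives the Belavin–Polyakov bound [3], while $\chi=0$ gives the usual bound for a kink [2]. We choose the angle separately on each line.

Take $|\chi|\le\pi/2$, discard the squares and integrate in $x$. By (5) and (7), the result is at least $4\nu\psi'\sin\chi+\sigma|\sin\psi|\cos\chi$. Maximizing over $\chi$ and integrating in $y$, we find that *every* $\mathbf n\in X$ *satisfies*

$$
E-\frac{1-\nu^2}{2}\int_\Sigma|\mathbf n_y|^2\ \ge\ \int_0^L\sqrt{16\nu^2\psi'^2+\sigma^2\sin^2\psi}\;dy. \tag{10}
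$$

Setting $\nu=1$ and $\varphi=\sigma y/4$, this reads

$$
E\ge4\ell,\qquad \ell=\int_0^\Omega\sqrt{\psi_\varphi^2+\sin^2\psi}\;d\varphi,\qquad \Omega=\frac{\sigma L}4. \tag{11}
$$

Here $\ell$ is the length of a curve with colatitude $\psi$ on a spindle, i.e. a unit sphere whose longitude has period $\Omega$. The spindle is round precisely when $\sigma L=8\pi$.

If $Q\ne0$, the curve runs from pole to pole and $E>4\pi|Q|$. Shrinking skyrmions approach this value, so these sectors have no energy minimizer. If $Q=0$, the curve is closed and the momentum fixes its mean colatitude $\bar\psi=P/4L$.

## 5 Closed Curves on a Spindle

Throughout this section $\psi$ is real, absolutely continuous and $\Omega$-periodic. We write $\bar\psi$ for its mean and set

$$
\psi_{\rm mid}=\tfrac12(\max\psi+\min\psi),\qquad s(\varphi)=\tfrac12\big[\psi(\varphi)+\psi(\varphi+\Omega/2)\big].
$$

We begin with an observation.

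**(O)** *If $\Omega\ge2\pi$ and $\ell<2\pi$, then the range of $s$ lies in a single interval $(j\pi-\frac\pi2,\,j\pi+\frac\pi2)$, $j\in\mathbb Z$. This interval contains $\bar\psi$ and $\psi_{\rm mid}$.*

Rescaling the period to $2\pi$ does not increase $\ell$, so we may take $\Omega=2\pi$. Then

$$
\gamma=(\sin\psi\cos\varphi,\ \sin\psi\sin\varphi,\ \cos\psi)
$$

is a closed curve of length $\ell$ on the unit sphere, and $\gamma(\varphi)\cdot\gamma(\varphi+\pi)=\cos2s$. A closed curve shorter than $2\pi$ contains no antipodal pair, so $s$ avoids $\frac\pi2+\pi\mathbb Z$.

The function $s$ takes its mean value $\bar\psi$. It also takes the value $\psi_{\rm mid}$, because $s\ge\psi_{\rm mid}$ at a maximum of $\psi$ and $s\le\psi_{\rm mid}$ at a minimum. This proves (O).

### 5.1 The round sphere

*For $\Omega=2\pi$ we have*

$$
\ell\ge2\pi|\sin\bar\psi|. \tag{12}
$$

The cases $\ell=0$ and $\ell\ge2\pi$ are trivial. Otherwise, by (O), we may add a multiple of $\pi$ to $\psi$ so that $|s|<\pi/2$. Let $c$ be the mean of $\cos\psi$. Since

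$$
|\cos\psi(\varphi)+\cos\psi(\varphi+\pi)|\le2\cos s,
$$

concavity of the cosine on $(-\frac\pi2,\frac\pi2)$ gives $|c|\le\cos\bar\psi$.

It remains to show that $\ell^2\ge4\pi^2(1-c^2)$. This is the spherical isoperimetric inequality for curves that may intersect themselves [16], and we include a Hurwitz-type proof. The horizontal lift of $\gamma$ is

$$
Z=\big(\cos\tfrac\psi2,\ e^{i\varphi}\sin\tfrac\psi2\big)\exp\Big(-i\int_0^\varphi\sin^2\tfrac\psi2\Big).
$$

It has length $\ell/2$ and returns multiplied by $e^{i\pi(c-1)}$. Parametrize it at constant speed by $t\in[0,1]$ and expand

$$
Z=\sum_{k\in\mathbb Z}Z_ke^{i\mu_kt},\qquad \mu_k=\pi(c-1+2k).
$$

Unit norm, horizontality and constant speed give, respectively,

$$
\sum|Z_k|^2=1,\qquad \sum\mu_k|Z_k|^2=0,\qquad \sum\mu_k^2|Z_k|^2=\ell^2/4 .
$$

No $\mu_k$ lies strictly between $\mu_0$ and $\mu_1$. Therefore

$$
0\le\sum(\mu_k-\mu_0)(\mu_k-\mu_1)|Z_k|^2=\ell^2/4-\pi^2(1-c^2),
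$$

and (12) follows.

### 5.2 Wide spindles

*For $\Omega\ge2\pi$ we have*

$$
\pi^2\le\int_0^\Omega\psi\,d\varphi\le\frac{\pi\Omega}2\quad\Longrightarrow\quad\ell\ge2\pi. \tag{13}
$$

Suppose instead that $\ell<2\pi$. Since $0<\bar\psi\le\pi/2$, (O) gives $|\psi_{\rm mid}|<\pi/2$. Also $\max\psi-\min\psi\le\ell/2<\pi$, so $|\psi|<\pi$.

Replacing $\psi$ by $|\psi|$ preserves $\ell$ and does not decrease the integral. It also preserves $\psi_{\rm mid}<\pi/2$, because the new minimum is zero if $\psi$ changes sign. After adding a small positive constant, we may therefore assume that

$$
0<\psi<\pi,\qquad \psi_{\rm mid}<\pi/2,\qquad \ell<2\pi,\qquad \int\psi\,d\varphi\ge\pi^2 .
$$

We now push the curve southward at fixed length. For $0\le t\le t_1=\frac\pi2-\psi_{\rm mid}$, set

$$
\tilde\psi=\psi+t,\qquad d\tilde\varphi=\frac{\sin\psi}{\sin(\psi+t)}\,d\varphi .
$$

Here $0<\tilde\psi<\pi$, the line element is unchanged, and the new period $\Omega(t)$ is continuous in $t$. Since $v/\sin v$ increases on $(0,\pi)$, we have $\int\tilde\psi\,d\tilde\varphi\ge\int\psi\,d\varphi$.

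At $t=t_1$ we have $\tilde\psi_{\rm mid}=\pi/2$, so (O) forces $\Omega(t_1)<2\pi$. Hence $\Omega(t)=2\pi$ for some $t\in[0,t_1)$. At that value $0<\tilde\psi_{\rm mid}<\pi/2$, and (O) shows that the mean of $\tilde\psi$ is less than $\pi/2$. Thus $\int\tilde\psi\,d\tilde\varphi<\pi^2$, a contradiction.

## 6 Walls, Skyrmion Pairs and the Exact Barrier

Choose $\nu=\min(1,\sigma L/8\pi)$ in (10) and put $u=2\pi y/L$. The integrand on the right is at least $(8\pi\nu/L)\sqrt{\psi_u^2+\sin^2\psi}$. By (12), *every texture of zero charge satisfies*

$$
\boxed{\,E\ \ge\ \min(\sigma L,8\pi)\,\Big|\sin\frac P{4L}\Big|+\frac{1-\nu^2}{2}\int_\Sigma|\mathbf n_y|^2 .\,} \tag{14}
$$

Any loop along which $P$ winds passes through $P=2\pi L$. Hence $E_b\ge E_{\min}(2\pi L)\ge\min(\sigma L,8\pi)$. Two explicit loops show that this is sharp.

The first loop consists of walls. Let $\vartheta$ solve $\vartheta'=-\sqrt{2V(\vartheta)}$ on $[0,\infty)$ with $\vartheta(0)=\pi$, and proceed in three stages:

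1. Take $\theta=\vartheta(|x|+t)$ and $\Phi=0$, and decrease $t$ from $\infty$ to $0$.
2. Rotate the half $x>0$ about $\mathbf e_3$ through an angle $\alpha$ running from $0$ to $2\pi$. This keeps the texture continuous, since $\mathbf n=-\mathbf e_3$ at $x=0$.
3. Increase $t$ to $\infty$ again.

By (3), the energy never exceeds $\sigma L$. The phase is constant in the first and last stages. In the second, the lift for $x>0$ is $(e^{-i\alpha}\cos\frac\theta2,\sin\frac\theta2)$, so $\psi=-\alpha/2$ and $P$ winds once. At $\alpha=\pi$ the texture is the $2\pi$ wall, with $P\equiv2\pi L$.

The second loop consists of skyrmion pairs. By truncating a Belavin–Polyakov solution [3], choose a smooth planar texture $\mathbf u$ of charge one, equal to $\mathbf e_3$ outside the unit disk, with $\frac12\int|\nabla\mathbf u|^2<4\pi+\varepsilon$. For $|y|\le L/2$ put

$$
\mathbf n_t(x,y)=\mathbf u\Big(\frac x\lambda,\frac{|y|-t}\lambda\Big),\qquad -\lambda\le t\le\frac L2+\lambda .
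$$

This is a continuous loop in $X$ based at $\mathbf e_3$, and $Q=0$ because $\mathbf n_t$ is even in $y$. A skyrmion and its mirror image are created at $y=0$ and annihilate at $y=L/2$. The energy is at most $8\pi+2\varepsilon+O(\lambda^2)$.

By (5), the phase $\beta(\eta)$ of the line $\mathbf u(\cdot,\eta)$ goes from $0$ for $\eta\le-1$ to $\pi$ for $\eta\ge1$. The phase of $\mathbf n_t$ is $\beta((|y|-t)/\lambda)$, so $P$ again winds once. Letting $\lambda\to0$ and then $\varepsilon\to0$, we conclude that *for all $L>0$, $\omega>0$ and $K\ge0$,*

$$
\boxed{\,E_b=E_{\min}(2\pi L)=\min(\sigma L,\,8\pi).\,} \tag{15}
$$

The second loop also shows that $E_{\min}(P)\le8\pi$ for every $P$. Take $|P|\le2\pi L$ and apply (11) and (13) to $\pm\psi$, whose integral in $\varphi$ is $\sigma|P|/16$. It follows that *for $\sigma L\ge8\pi$ the dispersion curve has a flat top:*

$$
E_{\min}(P)=8\pi\qquad\text{for}\qquad \frac{16\pi^2}\sigma\le|P|\le2\pi L. \tag{16}
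$$

*There is no minimizer in this range when $|P|>16\pi^2/\sigma$.* If there were one, multiplying $V$ by a constant slightly less than one would lower its energy below $8\pi$, while the hypotheses of (16) would still hold.

We can now place the double sine-Gordon kink of [1, 4], which has $K=0$, $\Phi=y/\rho_0$ and $\theta(x)$ running from $0$ to $2\pi$. It is assigned charge two in [1]. However, its two coverings of the sphere have opposite orientations, so $Q=\frac12[-\cos\theta]_0^{2\pi}=0$. Each line is a great circle, whence $P=2\pi L$.

The winding of $\Phi$ acts as an anisotropy $1/\rho_0^2$, so (3) gives the energy of this kink as

$$
8\pi\Big[\sqrt{1+\omega^2\rho_0^2}+\omega^2\rho_0^2\operatorname{arsinh}\frac1{\omega\rho_0}\Big].
$$

This exceeds both $8\omega L$ and $8\pi$, because $f(r)>\max(\omega,r/\rho_0)$ for $r>0$. The kink is therefore never optimal at its charge and momentum. In the units of [1], the optimal value is $H=16\pi J\min(2\rho_0/\rho_B,1)$.

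In the Mottola–Wipf model, $L$ is the inverse temperature and $\psi/\pi$ labels the vacua. Equation (15) then says that the lowest pass between neighboring vacua has action exactly $\min(LE_{\rm sph},2S_{\rm inst})$, with $E_{\rm sph}=8\omega$ and $S_{\rm inst}=4\pi$. This proves the abrupt crossover of [9] at the level of the classical minimax action, and locates it at $\omega L=\pi$. We do not derive the quantum transition rate.

## 7 Minimality and Stability of Solitons

Let $K=0$. If $\omega L\le\pi$, the solitons (8) saturate (14), and therefore

$$
\boxed{\,E_{\min}(P)=8\omega L\,\Big|\sin\frac P{4L}\Big|\quad\text{for every }P.\,} \tag{17}
$$

If $\omega L>\pi$, every soliton with $\omega L\sin\psi>\pi$ has energy above $8\pi$ and is not a minimizer. Thus *the solitons minimize the energy at all momenta if and only if $\omega L\le\pi$, i.e. $2\rho_0\le\rho_B$.*

Below the threshold more is true. *Let $\omega L<\pi$ and $0<\psi_0<\pi$. Suppose that $\mathbf n_j\in X_0$ satisfy $P(\mathbf n_j)\to4L\psi_0$ and $E(\mathbf n_j)\to8\omega L\sin\psi_0$. Then, after translations, a subsequence converges in $X$ to a rotation of $\mathbf s_{\psi_0}$.* In particular, the minimizer is unique up to these symmetries.

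To prove this, note first that (14) gives $\|\partial_y\mathbf n_j\|_2\to0$. By (5) and the Cauchy–Schwarz inequality, $\int|\psi_j'|\to0$, so $\psi_j\to\psi_0$ uniformly. Choose a line $\mathbf m_j=\mathbf n_j(\cdot,y_j)$ with phase $\psi_j(y_j)$ and one-dimensional energy at most $E(\mathbf n_j)/L$. By (4) and (7), the length of its curve $a_j$ tends to the chord length $2\sin\psi_0$. Translate in $x$ so that $a_j(0)$ bisects this length.

Along a subsequence, $\mathbf m_j-\mathbf e_3$ converges weakly in $H^1(\mathbb R)$ to some $\mathbf m-\mathbf e_3$. The lifts converge locally uniformly, and weakly in $H^1_{\rm loc}$, to a horizontal lift $(a,b)$ of $\mathbf m$. By the triangle inequality, $a(x)$ lies on the first half of the chord from $1$ to $e^{2i\psi_0}$ for $x\le0$, and on the second half for $x\ge0$. Each half meets the unit circle only at its outer end, so $\mathbf m$ has phase $\psi_0$.

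Lower semicontinuity and Sec. 3 now show that $\mathbf m$ is a translated and rotated $\mathbf s_{\psi_0}$, and that the line energies converge to that of $\mathbf m$. For $K=0$ the energy is the squared Hilbert norm

$$
\tfrac12\|\nabla\mathbf n\|_2^2+\tfrac{\omega^2}2\|\mathbf n-\mathbf e_3\|_2^2 ,
$$

so $\mathbf m_j\to\mathbf m$ strongly. Finally, $\|\mathbf n_j-\mathbf m_j\|_{L^2(\Sigma)}\le L\|\partial_y\mathbf n_j\|_2\to0$. Hence $\mathbf n_j\to\mathbf m$ in $L^2$ and weakly in $H^1$. Convergence of the energies makes the convergence strong.

Orbital stability follows. Sufficiently smooth solutions of the Landau–Lifshitz equation $\mathbf n_t=\mathbf n\times(\nabla^2\mathbf n+\omega^2\mathbf e_3)$ conserve $E$, $Q$ and $P$. For $P$, the identity behind (5), with $t$ in place of $y$, gives

$$
\frac{dP}{dt}=\int_\Sigma\mathbf n_x\cdot(\nabla^2\mathbf n+\omega^2\mathbf e_3)=0 .
$$

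*For $\omega L<\pi$, a solution that conserves these quantities and starts sufficiently close to $\mathbf s_{\psi_0}$ in $X$ stays within any prescribed distance of its translates and rotations for as long as it exists.* Otherwise, points on a sequence of solutions would contradict the compactness just proved.

## 8 Strips, Wires and Beyond

Replace the circle by a flat rectangular torus $M$ of any dimension $d$, with volume $|M|$ and longest period $L$. Consider smooth textures that equal $\mathbf e_3$ for large $|x|$ and have zero charge on each coordinate cylinder. The phase $\psi$ is then a real function on $M$, and we set $P=4\int_M\psi$ modulo $4\pi|M|$.

We work in the $H^1$ closure of this class, which excludes isolated monopoles. The momentum extends continuously to the closure, by (5), the Poincaré inequality and the convergence of almost every line.

In (9), replace $(\cos\chi,\sin\chi)$ by a unit vector with $d+1$ components, using one square for each transverse direction. The argument of Sec. 4 gives

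$$
E\ge\int_M\sqrt{16|\nabla\psi|^2+\sigma^2\sin^2\psi}\,.
$$

Inequality (12) extends to products by the induction that Bobkov used for his Gaussian isoperimetric inequality [17]. Rescale all periods to $2\pi$, let $\langle\cdot\rangle$ denote the average over the last variable $u_d$, and let $\nabla'$ act on the others. With $\Psi=\langle\psi\rangle$, Minkowski's inequality and (12) give

$$
\Big\langle\sqrt{|\nabla\psi|^2+\sin^2\psi}\Big\rangle\ge\sqrt{|\nabla'\Psi|^2+\Big\langle\sqrt{\psi_{u_d}^2+\sin^2\psi}\Big\rangle^2}\ge\sqrt{|\nabla'\Psi|^2+\sin^2\Psi}\,.
$$

Iterating, and using the loops of Sec. 6 in the longest direction for the upper bound, we obtain

$$
E\ge|M|\min\Big(\sigma,\frac{8\pi}L\Big)\Big|\sin\frac P{4|M|}\Big|,\qquad E_b=|M|\min\Big(\sigma,\frac{8\pi}L\Big). \tag{18}
$$

For $K=0$, the solitons thus minimize at all momenta if and only if $\omega L\le\pi$, in every dimension.

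A rectangular cross section with free boundaries reduces to this case by even reflection, which doubles each side. Both loops of Sec. 6 are even, so (18) remains exact with $L$ equal to twice the longest side. In particular, a strip of width $w$ has $E_b=\min(\sigma w,4\pi)$. The second value corresponds to a single skyrmion entering at one edge and leaving at the other.

## 9 Conclusions and Future Work

We have obtained a Bogomolnyi decomposition for Heisenberg spins on a cylinder in a magnetic field, valid for arbitrary finite-energy textures. The equator of the associated spindle represents the $2\pi$ wall, and a pair of meridians represents a skyrmion and an antiskyrmion. The shorter of the two gives the exact barrier. In the isotropic model the same bound gives the full dispersion relation up to the sharp threshold $2\rho_0=\rho_B$.

Several questions remain. For $K=0$ and $\omega L>\pi$, we have only bounds on $E_{\min}(P)$ in the window $0<|P|<2\pi^2/\omega$. There one expects competition with two-dimensional solitary waves of the kind found by Cooper [18]. For $K>0$, the barrier and the flat top are exact, but we have not determined the rest of the dispersion curve. It would also be interesting to include the Dzyaloshinskii–Moriya interaction, or to allow the cylinder to deform elastically.
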